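# A short proof of Scher's formula for the b-function of a triple flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scher computed the b-function of the $SL_n$-invariant sections on $\mathcal F\times\mathcal F\times\mathbb P^{n-1}$, where $\mathcal F$ is the flag variety. We give an elementary proof by counting factors. A constant-coefficient operator bounds the degree of the b-function, and one Laurent coefficient produces as many linear factors as the bound allows. The argument also shows that Scher's polynomial generates the Bernstein–Sato ideal.

## 1. The theorem

Let $n\ge2$, $N=2n-1$, $G=SL_n(\mathbb C)$ and $\mathbb N=\{0,1,2,\dots\}$. A point of
$$X=\mathcal F\times\mathcal F\times\mathbb P^{n-1}$$
consists of two complete flags $F,F'$ and a line $\ell$ in $\mathbb C^n$. Let $Y\to X$ be the torus bundle obtained by choosing nonzero vectors
$$\xi_i\in\Lambda^iF_i,\qquad \xi'_i\in\Lambda^iF'_i\quad(1\le i<n),\qquad v\in\ell .$$
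Sections of the line bundle of weight $\lambda$ on $X$ are functions of torus weight $\lambda$ on $Y$. A *twisted differential operator* is a differential operator on $Y$ that shifts weights by a fixed amount.

Put $\xi_0=\xi_0'=1$. The basic $G$-invariant sections, with values in $\Lambda^n\mathbb C^n=\mathbb C$, are
$$f_{2i}=\xi_i\wedge\xi'_{n-i}\quad(1\le i<n),\qquad f_{2j-1}=\xi_{j-1}\wedge v\wedge\xi'_{n-j}\quad(1\le j\le n).$$
Write $f^s=f_1^{s_1}\cdots f_N^{s_N}$, and let $e_1,\dots,e_N$ be the standard basis of $\mathbb Z^N$.

**Bernstein–Sato ideals.** Let $m\in\mathbb N^N$. For a tuple $f$ of holomorphic germs at a point $z$, let $\mathcal B_m(z)$ be the ideal of all $b\in\mathbb C[s]$ such that
$$Q(s)f^{s+m}=b(s)f^s$$
for some holomorphic differential operator $Q(s)$ near $z$ that is polynomial in $s$. Two operations leave this ideal unchanged.

* *Multiplying each $f_k$ by a unit $h_k$.* Replace $Q$ by $h^sQh^{-s-m}$.
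* *Pulling back by a submersion.* Locally this adds variables $w$ on which $f$ does not depend. To descend $Q$, write its derivatives on the right, delete the terms containing $\partial_w$, and set $w=0$.

In particular $\mathcal B_m(z)$ is defined for our sections at every $z\in X$. Put $\mathcal B_m=\bigcap_{z\in X}\mathcal B_m(z)$.

**The formula.** An *odd interval* is a set $I=\{p,p+1,\dots,q\}\subseteq\{1,\dots,N\}$ with an odd number of elements. Write $s_I=\sum_{k\in I}s_k$, and define
$$L_I(s)=s_I+\frac{|I|+1}{2},\qquad A(s)=\prod_I\Gamma(L_I(s)),$$
$$b_m(s)=\frac{A(s+m)}{A(s)}=\prod_I\ \prod_{r=0}^{m_I-1}\bigl(L_I(s)+r\bigr).$$
Products over $I$ always run over odd intervals.

> **Theorem.** Let $m\in\mathbb N^N$.
>
> **(a)** There is a $G$-invariant twisted differential operator $P_m$, independent of $s$, such that $P_mf^{s+m}=b_m(s)f^s$.
>
> **(b)** The ideal $\mathcal B_m$ is generated by $b_m$.
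>
> **(c)** Up to a nonzero scalar, $P_m$ is the operator defined by Scher.

Parts (a) and (c) together are the main theorem of [9]. Parts (a) and (b) are proved in §§2–4. Section 5 translates the notation and proves (c).

### Previous work

Kashiwara [5] computed the b-function of the Borel semi-invariant sections on a single flag variety. The variety $X$ and its invariant sections were studied by Finkelberg and Ginzburg [4].

The only earlier proof of the formula on $X$ that I know is Scher's [9]. It starts from Kashiwara's formula and compares the two b-functions through a ratio $H(\lambda)$ of pairings in tensor product representations. It evaluates $H$ on a family of subcones using Weyl's dimension formula. It then uses a structure theorem for polynomial cocycles to match linear factors across these subcones.

There are two related lines of work. Sugiyama [10] and Lőrincz [6, 7] compute b-functions of quiver semi-invariants by decomposition formulas, reflection functors and slices. Ditlevsen and Frahm [3] use Knapp–Stein operators to obtain Bernstein–Sato identities for the minors of §3 on a real general linear group. The forms $L_I$ with $N\notin I$ occur in their normalizing gamma factors.

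### What is new

The proof below replaces all the steps of Scher's computation, including the use of Kashiwara's formula. For (a) and (b) it needs only the Leibniz rule, two classical three-term identities between minors, and the binomial theorem. It uses no representation theory and no recursion on $n$.

It also gives two things not proved in [9]: an explicit constant-coefficient expression for the operator, and the minimality statement (b).

Some ingredients are standard. Lemma 1 is Sato's argument for prehomogeneous vector spaces [8], applied to the usual quiver presentation of flags (see, for example, [2]). Lemma 3 is a computation in a local cohomology module. Its conclusion has the shape familiar from Bernstein–Sato ideals of hyperplane arrangements [1, 11]. Both lemmas are proved in full.

## 2. An upper bound on the degree

Let $R$ be the vector space of tuples
$$(S_1,\dots,S_{n-1};\ T_1,\dots,T_{n-1};\ v),$$
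where $S_i$ and $T_i$ are $(i+1)\times i$ matrices and $v\in\mathbb C^n$. Put
$$\hat S_i=S_{n-1}\cdots S_i,\qquad \hat T_i=T_{n-1}\cdots T_i .$$
These are $n\times i$ matrices whose entries have degree $n-i$. The matrices $\hat S_0$ and $\hat T_0$ are empty.

Let $R^\circ\subset R$ be the open set where all $S_i,T_i$ are injective and $v\ne0$. A point of $R^\circ$ is the same as a point of $X$ together with a basis of each of $F_i$, $F_i'$ ($1\le i<n$) and $\ell$. The bases are the columns of $\hat S_i$, $\hat T_i$ and $v$. The group
$$K=(GL_1\times\cdots\times GL_{n-1})^2\times GL_1$$
acts by changing these bases. Thus $R^\circ\to X$ is a principal $K$-bundle, and $R^\circ/[K,K]=Y$.

The group $G\times K$ acts linearly on $R$, by left and right matrix multiplications. It has a dense orbit because $G$ has one on $X$. Indeed, two generic flags are the standard flag and its opposite in some basis, and rescaling that basis makes a generic line equal to $\mathbb C(1,\dots,1)$.

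On $R$, our sections become nonzero homogeneous polynomials with real coefficients:
$$f_{2i}=\det(\hat S_i\mid\hat T_{n-i}),\qquad f_{2j-1}=\det(\hat S_{j-1}\mid v\mid\hat T_{n-j}).$$
Their degrees are
$$\deg f_{2i}=i(n-i)+i(n-i),$$
$$\deg f_{2j-1}=(j-1)(n-j+1)+1+j(n-j)=j(n-j+1)+(j-1)(n-j).$$
In each final expression for $\deg f_k$, the first term counts the intervals containing $k$ with two odd endpoints. The second counts those with two even endpoints. Hence
$$\deg f_k=\#\{\text{odd intervals containing }k\}.\tag{1}$$

Let $f_k(\partial)$ be the operator obtained from $f_k$ by replacing each coordinate of $R$ by the corresponding partial derivative.

**Lemma 1.** *The operator $f_k(\partial)$ descends to a $G$-invariant twisted differential operator, and*
$$f_k(\partial)f^{s+e_k}=c_k(s)f^s$$
*for a nonzero polynomial $c_k$ of degree at most $\deg f_k$. In particular $c_k\in\mathcal B_{e_k}$.*

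*Proof.* For $g\in G\times K$ we have $f_k\circ g=\chi_k(g)f_k$, where $\chi_k$ is a product of powers of determinants. The transpose of the linear map $g:R\to R$ is the action of the element obtained by transposing every component of $g$. That element has the same value of $\chi_k$. The chain rule therefore gives
$$f_k(\partial)(\psi\circ g)=\chi_k(g)\,\bigl(f_k(\partial)\psi\bigr)\circ g$$
for every function $\psi$. So $f_k(\partial)$ commutes with $G\times[K,K]$ and lowers weights by the weight of $f_k$. This proves the first assertion.

By the Leibniz rule, $c_k(s):=f^{-s}f_k(\partial)f^{s+e_k}$ is a polynomial in $s$ of degree at most $\deg f_k$, with coefficients in $\mathbb C(R)$. For every $s\in\mathbb N^N$ its value is $(G\times K)$-invariant, hence constant on $R$. Since $\mathbb N^N$ is Zariski dense, the coefficients are constant.

If $f_k=\sum_\nu a_\nu x^\nu$, then $c_k(0)=\sum_\nu\nu!\,a_\nu^2>0$, so $c_k\neq0$. Finally, $c_k\in\mathcal B_{e_k}$ because $R^\circ\to X$ is a surjective submersion. ∎

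## 3. Every odd interval gives a factor

Consider $n\times n$ matrices $M$ with rows numbered $1,\dots,n$ and columns $M_0,\dots,M_{n-1}$. Let $\mathcal M$ be the open set where $M_0\neq0$ and $M_1,\dots,M_{n-1}$ are independent. Write $[\,\text{rows}\mid\text{columns}\,]$ for a minor and $a..b$ for the list $a,a+1,\dots,b$. The empty minor is $1$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb C^n$. Define flags by
$$F(M)_i=\langle M_1,\dots,M_i\rangle,\qquad E_{n-i}=\langle\varepsilon_{i+1},\dots,\varepsilon_n\rangle .$$
The map
$$G\times\mathcal M\to X,\qquad (g,M)\mapsto g\cdot\bigl(F(M),E,\mathbb CM_0\bigr)$$
is a submersion, since $M$ moves the first flag and the line freely and $G$ is transitive on the second flag. Up to units, it pulls the sections $f_k$ back to the minors
$$\phi_{2i}=[1..i\mid1..i],\qquad \phi_{2j-1}=[1..j\mid0..j-1].$$
These do not depend on $g$. So every $b\in\mathcal B_{e_k}$ satisfies an equation
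$$Q(s)\phi^{s+e_k}=b(s)\phi^s\tag{2}$$
near every point of $\mathcal M$.

Fix an odd interval $I=\{p,\dots,q\}$ and put $J=\{p,p+2,\dots,q\}$. Then $L_I=s_I+|J|$.

**Lemma 2.** *There is a point of $\mathcal M$ at which:*

1. *the $\phi_j$ with $j\in J$ vanish and have independent differentials;*
2. *for $j\in I\setminus J$ we have $\phi_j=g_j\phi_{j-1}+h_j\phi_{j+1}$, where $g_j,h_j$ are invertible germs;*
3. *the $\phi_j$ with $j\notin I$ do not vanish.*

*Proof.* For $1\le i\le n-1$, the Desnanot–Jacobi identity for rows $1..i+1$ and columns $0..i$ reads
$$[2..i+1\mid0..i-1]\,\phi_{2i}=[2..i+1\mid1..i]\,\phi_{2i-1}-[2..i\mid1..i-1]\,\phi_{2i+1}.\tag{3}$$
For $2\le i\le n-1$ we also have
$$[1..i-1\mid2..i]\,\phi_{2i-1}=[1..i\mid0,2..i]\,\phi_{2i-2}-[1..i-1\mid0,2..i-1]\,\phi_{2i}.\tag{4}$$
To see (4), truncate all columns to their first $i$ entries. It is then the three-term Plücker relation for the form $\det(\,\cdot\,,\,\cdot\,,M_2,\dots,M_{i-1})$ and the four vectors $M_0,M_1,M_i,\varepsilon_i$.

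Start with a matrix all of whose minors are nonzero.

*If $p$ and $q$ are odd, change only row $1$.* The coefficients in (3) do not involve this row, so they stay nonzero. The functions $\phi_1,\phi_3,\dots,\phi_{2n-1}$ are linear forms in this row. They form a triangular system whose diagonal entries are, up to sign, minors of the other rows. So they are coordinates on the space of possible first rows.

Give these coordinates the value $0$ for indices in $J$, and generic values otherwise. This gives property 1, and (3) gives property 2. An even index outside $I$ has a neighbour outside $I$, so (3) also gives property 3. The matrix lies in $\mathcal M$ because the minors $[2\mid0]$ and $[2..n\mid1..n-1]$ are unchanged.

*If $p$ and $q$ are even, change only column $M_1$.* The coefficients in (4) stay nonzero, and so does $\phi_1$. Now $\phi_2,\phi_4,\dots,\phi_{2n-2},\phi_{2n-1}$ form a triangular system of linear coordinates in this column. Choose their values as before, and use (4) in place of (3). The matrix lies in $\mathcal M$ because $\det M=\phi_{2n-1}\ne0$. ∎

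**Lemma 3.** *If $k\in I$, then $L_I$ divides every $b\in\mathcal B_{e_k}$.*

*Proof.* Work at the point given by Lemma 2. Complete the functions $u_j=\phi_j$, $j\in J$, to local coordinates $(u,w)$. Every germ with poles only along $\prod_Ju_j=0$ has a Laurent expansion $\sum_\nu a_\nu(w)u^\nu$.

Let $\mathcal N$ be the space of such germs in which every monomial $u^\nu$ that occurs has at least one nonnegative exponent. Neither differentiation nor multiplication by a holomorphic function can turn a nonnegative exponent into a negative one. So every holomorphic differential operator preserves $\mathcal N$.

Choose any $t_p,\dots,t_{q-1}\in\mathbb N$, and any $s_j\in\mathbb N$ for $j\notin I$. Put $t_{p-1}=t_q=0$ and
$$s_j=\begin{cases}-1-t_{j-1}-t_j,&j\in J,\\ t_{j-1}+t_j,&j\in I\setminus J.\end{cases}\tag{5}$$
Then $s_I=-|J|$, and $\phi^s$ has poles only along $\prod_Ju_j=0$.

Each $\phi_j$ with $j\in I$ vanishes on $u=0$. Since $k\in I$, every monomial of $\phi^{s+e_k}$ has total $u$-degree at least $1-|J|$. Its $|J|$ exponents cannot all be negative. Thus
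$$\phi^{s+e_k}\in\mathcal N.$$

The part of $\phi^s$ of total $u$-degree $-|J|$ is
$$\prod_{j\notin I}\phi_j^{s_j}\ \prod_{j\in J}u_j^{s_j}\prod_{j\in I\setminus J}(g_ju_{j-1}+h_ju_{j+1})^{s_j},$$
with $\phi_j,g_j,h_j$ evaluated at $u=0$. Compare the exponents of $u_p,u_{p+2},\dots$ in turn. There is exactly one way to obtain the monomial $\prod_Ju_j^{-1}$: take the term in $u_{j-1}^{t_{j-1}}u_{j+1}^{t_j}$ from the $j$th binomial power. The coefficient of that monomial is therefore
$$\prod_{j\notin I}\phi_j^{s_j}\prod_{j\in I\setminus J}\binom{s_j}{t_j}g_j^{t_{j-1}}h_j^{t_j}\ne0 .$$
Hence $\phi^s\notin\mathcal N$, and (2) forces $b(s)=0$.

Through (5), the parameters $t_p,\dots,t_{q-1}$ and $s_j$ ($j\notin I$) are affine coordinates on the hyperplane $L_I=0$. We have shown that $b$ vanishes whenever they all lie in $\mathbb N$. So $b$ vanishes on the whole hyperplane. ∎

## 4. Proof of (a) and (b)

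**(a)** By Lemmas 1 and 3, the nonzero polynomial $c_k$ is divisible by $\prod_{I\ni k}L_I$. By (1), this product has degree $\deg f_k\ge\deg c_k$. Hence, for some constant $C_k\ne0$,
$$c_k(s)=C_k\prod_{I\ni k}L_I(s)=C_k\,\frac{A(s+e_k)}{A(s)} .$$
Define
$$P_m=\prod_{k=1}^N\bigl(C_k^{-1}f_k(\partial)\bigr)^{m_k}.\tag{6}$$
Apply its factors to $f^{s+m}$ one at a time. The ratios telescope, giving
$$P_mf^{s+m}=\frac{A(s+m)}{A(s)}\,f^s .$$

**(b)** Part (a) gives $b_m\in\mathcal B_m$. Conversely, let $b\in\mathcal B_m$, let $I$ be an odd interval, and let $0\le r<m_I$. Choose $\nu\in\mathbb N^N$ and $k\in I$ such that $\nu_I=r$ and $\nu+e_k\le m$ componentwise.

If $Qf^{s+m}=b(s)f^s$ locally, then the operator $f^\nu Qf^{m-\nu-e_k}$ sends $f^{s+\nu+e_k}$ to $b(s)f^{s+\nu}$. Thus $b(s-\nu)\in\mathcal B_{e_k}$. By Lemma 3, $L_I(s)+r$ divides $b(s)$. These linear forms are pairwise nonproportional, so their product $b_m$ divides $b$. ∎

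**Example.** The polynomial $f_1=\det(v\mid T_{n-1})$ is a generic $n\times n$ determinant, and
$$b_{e_1}=(s_1+1)(s_1+s_2+s_3+2)\cdots(s_1+\cdots+s_{2n-1}+n).$$
Setting $s_2=\cdots=s_N=0$ recovers the polynomial $(s_1+1)\cdots(s_1+n)$ of Cayley's identity.

## 5. Comparison with Scher's statement, and proof of (c)

Nothing in this section is used in §§2–4.

**The sections.** Let $\omega_i$ be the fundamental weights, with $\omega_0=0$. The weights of $f_{2i}$ and $f_{2j-1}$ are Scher's generators
$$\alpha_i=(\omega_i,\omega_{n-i},0),\qquad\beta_j=(\omega_{j-1},\omega_{n-j},1).$$
They form a rational basis of the weight space. Indeed, $\sum\beta_j-\sum\alpha_i=(0,0,n)$, and each term of the list $\beta_1,\alpha_1,\beta_2,\dots,\alpha_{n-1}$ introduces one new fundamental weight in one of the first two components.

Since $G$ has a dense orbit, an invariant rational section is determined up to a scalar by its weight. So for any nonzero invariant global section $\sigma$ there are $m\in\mathbb Q^N$ and $d\ge1$ such that $dm$ is integral and $\sigma^d$ is proportional to $f^{dm}$. Lemma 2 with $I=\{k\}$ shows that $m_k$ is an order of vanishing of $\sigma$, so $m\in\mathbb N^N$. The theorem therefore covers every weight in Scher's cone $\Omega$ of weights of invariant sections.

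**The gamma product.** Scher writes $\lambda=\sum a_i\alpha_i+\sum b_j\beta_j$, so his coordinates are $a_i=s_{2i}$ and $b_j=s_{2j-1}$. Sort the odd intervals by the parity of their endpoints:
$$A(s)=\prod_{j=1}^n\Gamma(s_{2j-1}+1)\prod_{1\le i<j\le n}\Gamma\Bigl(j-i+\sum_{k=2i}^{2j-2}s_k\Bigr)\,\Gamma\Bigl(j-i+1+\sum_{k=2i-1}^{2j-1}s_k\Bigr).$$

For the positive root $\gamma$ indexed by $i<j$, we have $h_\gamma(\rho)=j-i$, and Scher's condition $\omega^r<\gamma$ means $i\le r<j$. His "and" sum of the $b_r$ thus runs over $i<r<j$, and his "or" sum runs over $i\le r\le j$. So the display is exactly his $A(\lambda)$.

Scher works up to a constant depending on the weight $\mu$ of $f^m$. Dividing $P_m$ by the constant $A(m)$ gives his normalization $A(\lambda+\mu)/(A(\lambda)A(\mu))$.

**The operator.** We first recall its definition. Let $U\subset G$ be a maximal unipotent subgroup. For a dominant weight $\nu$, the functions of weight $\nu$ on $G/U$ form the irreducible module $V_\nu^*$, by the Borel–Weil theorem. Let $\mathcal D^\nu$ be the space of differential operators on $G/U$ that lower weights by $\nu$. It is a right module over the polynomial algebra $S\mathfrak h$ generated by the torus vector fields.

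Kashiwara's operator $\kappa_\nu$ is by definition a generator of the $S\mathfrak h$-module $\operatorname{Hom}_G(V_\nu,\mathcal D^\nu)$, which is free of rank one [5]. Write $\mu=(\mu_1,\mu_2,l)$, and let $\iota$ realize $\operatorname{Sym}^l\mathbb C^n$ as constant-coefficient operators in $v$. Scher's operator is
$$P'_\mu=(\kappa_{\mu_1}\otimes\kappa_{\mu_2}\otimes\iota)(u_\mu),$$
where $u_\mu$ spans the line of $G$-invariants in $V_{\mu_1}\otimes V_{\mu_2}\otimes\operatorname{Sym}^l\mathbb C^n$.

*Proof of (c).* Let $W_\nu$ be the space of polynomials in $S_1,\dots,S_{n-1}$ that are semi-invariant of weight $\nu$ under $GL_1\times\cdots\times GL_{n-1}$. It contains products of maximal minors of the $\hat S_i$. It is therefore a nonzero submodule of $V_\nu^*$, and so equals $V_\nu^*$.

The map $w\mapsto w(\partial)$ twists the action of $G$ by inverse transpose. Hence the operators $w(\partial)$, $w\in W_\nu$, form a copy of $V_\nu$. They descend to $G/U$ as in Lemma 1, and so define an element
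$$\delta_\nu\in\operatorname{Hom}_G(V_\nu,\mathcal D^\nu)=\kappa_\nu\cdot S\mathfrak h .$$

By (6), $P_m$ is a multiple of $f^m(\partial)$. Since $f^m$ is $G$-invariant of weight $\mu$, this operator is a multiple of $(\delta_{\mu_1}\otimes\delta_{\mu_2}\otimes\iota)(u_\mu)$. Thus $P_m=P'_\mu\,a$, where $a$ is a polynomial in the torus vector fields.

The weights of the $f_k$ form a basis, so we may identify $a$ with the polynomial $a(s)$ by which it acts on $f^s$. Part (a) gives
$$f^{-s}P'_\mu f^{s+m}=\frac{b_m(s)}{a(s+m)} .$$
The left side is polynomial in $s$ by the Leibniz rule. So the right side is a nonzero element of $\mathcal B_m$, and by (b) it is divisible by $b_m$. Hence $a$ is a nonzero constant. ∎

## References

1. N. Budur, *Bernstein–Sato ideals and local systems*, arXiv:1209.3725.
2. A. Dancer, F. Kirwan and A. Swann, *Implosion for hyperkähler manifolds*, Compositio Math. 149 (2013).
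3. J. Ditlevsen and J. Frahm, *Construction and analysis of symmetry breaking operators for the pair $(GL(n+1,\mathbb R),GL(n,\mathbb R))$*, arXiv:2403.14267.
4. M. Finkelberg and V. Ginzburg, *On mirabolic D-modules*, arXiv:0803.0578.
5. M. Kashiwara, *The universal Verma module and the b-function*, in Algebraic Groups and Related Topics, Adv. Stud. Pure Math. 6 (1985), 67–81.
6. A. C. Lőrincz, *The b-functions of semi-invariants of quivers*, arXiv:1310.3691.
7. A. C. Lőrincz, *Decompositions of Bernstein–Sato polynomials and slices*, arXiv:1802.07760.
8. M. Sato, *Theory of prehomogeneous vector spaces (algebraic part)*, notes by T. Shintani, Nagoya Math. J. 120 (1990), 1–34.
9. H. Scher, *The Bernstein–Sato b-function for the complement of the open $SL_n$-orbit on a triple flag variety*, arXiv:1506.08947.
10. K. Sugiyama, *b-Functions associated with quivers of type A*, arXiv:1005.3596.
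11. L. Wu, *Bernstein–Sato ideals and hyperplane arrangements*, arXiv:2005.13502.
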